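\documentclass[reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\Hd}{\mathcal{D}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{The Fractional Nonlinear Talbot Effect of Rogue Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent
In the linear Talbot effect (TE), a periodic beam forms multiple copies of itself at rational fractions of the Talbot length $z_T$.
In the nonlinear TE of rogue waves, such fractional images have been considered absent.
We prove that they can occur.
For every transverse period that supports Akhmediev breathers and every sufficiently large $z_T$, we construct an exactly self-imaging solution of the focusing nonlinear Schr\"odinger equation.
Near $z=pz_T/2n$ it is, up to an exponentially small error, a breather with an $n$ times shorter period, placed where the linear TE places its images.
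All orders $n$ allowed by modulational instability appear, and at large periods their contrast is $1/n$ of that of the primary image.
The construction also yields exactly periodic carpets for Akhmediev breathers of any order.
\end{abstract}

\maketitle

{\it Introduction.}---A periodic wave diffracting in a linear medium reproduces itself after a distance $z_T$. This is the Talbot effect (TE) \cite{talbot,rayleigh}.
Its carpet also contains fractional images. At $z=pz_T/2n$, with $p$ and $n$ coprime, a grating of narrow slits with period $D$ produces $n$ copies per period. They lie at $x=pD/2$ modulo $D/n$ and have $1/n$ of the original intensity \cite{berry}.
Zhang {\it et al.} \cite{zhang14} reported a nonlinear (NL) TE, in which an Akhmediev breather (AB) \cite{akhmediev} launched into a cubic medium returns at $z_T$ and, shifted by $D/2$, at $z_T/2$.
They saw no fractional images, and took this as the defining property of the effect.
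The same absence was found in two dimensions \cite{zhang15} and in water waves \cite{rozenman}.
Carpets of the linear type have recently been recovered by lowering the coherence of the source \cite{bai} or by sending the breather into a weakly defocusing medium \cite{armaroli}, but in both cases the propagation is nearly linear.
Likewise, the revivals of rough data proved in Ref.~\cite{erdogan} are inherited from the linear evolution.

Rogue waves are modeled by the focusing NL Schr\"odinger equation (NLSE), whose recurrences are well understood when one Fourier mode is unstable.
There are doubly periodic elliptic solutions \cite{akhmediev,smirnov,conforti}, and Grinevich and Santini obtained the recurrence length from the input \cite{gs1}.
Larger periods admit several unstable modes and higher-order ABs \cite{irs,erkintalo,chin}.
Nikoli\'c {\it et al.} \cite{nikolic} produced carpets of higher-order waves numerically, by pruning Fourier modes or by matching periods.
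The work closest to ours is Ref.~\cite{gs2}, where Grinevich and Santini describe a generic perturbation of the background, at leading order, as a sequence of ABs of varying order. That sequence is in general not periodic.

In this Letter we lock the recurrences of any number of unstable modes exactly, in arbitrary integer ratios, and describe the resulting carpet with an error bound that is uniform in $z$.
When the $j$th mode recurs $j$ times per half Talbot length, the carpet has fractional images of every order that the instability permits.
To our knowledge, this is the first fractional TE in which the images are themselves rogue waves.
All results are analytical.

{\it Mathematical modeling.}---We consider solutions with transverse period $D>\pi$ of
\begin{equation}\label{nls}
 i\psi_z+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}
The unstable modes of the background $e^{iz}$ are $j=1,\dots,N$, where $N$ is the largest integer smaller than $D/\pi$. We set
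\[
 \theta_j=\arcsin(j\pi/D),\qquad \theta_{-j}=\theta_j-\pi .
\]
Greek indices take both signs. The wave numbers are $k_\alpha=2\sin\theta_\alpha=2\pi\alpha/D$ and the growth rates are $\sigma_\alpha=\sin2\theta_\alpha>0$.
For a vector $u$ we define $u^*_\alpha=\overline{u_{-\alpha}}$.

The higher-order AB made of a set $S$ of unstable modes \cite{irs,gs2} can be written as
\begin{equation}\label{Psi}
 \Psi_S(x,z;c)=e^{iz}\frac{f_S(u+\Delta^0)}{f_S(u)},\quad u=ikx+\sigma z+c .
\end{equation}
Here $c=c^*$ fixes the positions of the components, $\Delta^0_\alpha=-2i\theta_{|\alpha|}$, and
\begin{align}
 f_S(u)&=\sum_{m_\alpha=\pm1/2}\exp\Big(\sum_{\alpha<\beta}A_{\alpha\beta}m_\alpha m_\beta+m\cdot u\Big),\label{f}\\
 A_{\alpha\beta}&=2\ln\left|\frac{\sin[(\theta_\alpha-\theta_\beta)/2]}{\sin[(\theta_\alpha+\theta_\beta)/2]}\right|,\label{A}
\end{align}
with $|\alpha|,|\beta|\in S$. For $S=\{1\}$ and $c_1=i\pi$, Eq.~(\ref{Psi}) becomes the ordinary AB,
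\begin{equation}\label{AB}
 \Psi=e^{iz}\,\frac{\cosh(\sigma_1z-2i\theta_1)-\cos\theta_1\cos k_1x}{\cosh\sigma_1z-\cos\theta_1\cos k_1x},
\end{equation}
whose parameter in Ref.~\cite{zhang14} is $q=(1-\pi^2/D^2)/2$.

We write $\Phi_D(x,z;\delta)$ for the breather that contains all $N$ modes and has $c_{\pm j}=\pm i\pi j+\delta_j$, with real $\delta_j$.
In every plane its intensity has the smallest period $D$, and
\begin{equation}\label{peak}
 |\Phi_D(0,0;0)|=1+2\sum_{j=1}^N\cos\theta_j .
\end{equation}
This is the peak height of the maximal-intensity breather of Chin {\it et al.} \cite{chin}.
We measure the contrast of an image by its integrated intensity variance, a quantity of the kind used to count rogue waves in Ref.~\cite{ankiewicz}. With $\langle\cdot\rangle$ the average over $x$,
\begin{equation}\label{contrast}
 \int_{-\infty}^{\infty}\big\langle(|\Psi_S|^2-1)^2\big\rangle\,dz=4\sum_{j\in S}\sigma_j
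\end{equation}
for every $c$. These properties are proved in Appendix B.

Breathers appear only once. Recurrent solutions are found among their finite-gap neighbors \cite{its,tracy,gs2}.
We fix a nonempty set $J$ of unstable modes, let $|\alpha|\in J$, and put
\begin{align}
 \psi&=\sqrt R\,e^{i\Lambda z}\frac{\Theta(u+\Delta)}{\Theta(u)},\quad u=ikx+Wz+c,\label{psi}\\
 \Theta(u)&=\sum_{m_\alpha\in\mathbb Z+1/2}\exp\big(\tfrac12m\cdot Bm+m\cdot u\big),\label{Theta}
\end{align}
with $c=c^*$. Since $\sum_\alpha\alpha=0$, this function has the period $D$.
The free parameters are the small numbers $\tau_\alpha=e^{B_{\alpha\alpha}}$, in the following sense (Appendix A).

{\it Lemma.} There are functions $B_{\alpha\beta}=B_{\beta\alpha}$ ($\alpha\ne\beta$), $W$, $\Delta$, $R$, $\Lambda$ of $\tau$, holomorphic near $\tau=0$ and equal at $\tau=0$ to $A_{\alpha\beta}$, $\sigma$, $\Delta^0$, $1$, $1$, such that the following hold for $\tau=\tau^*$.
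(a) $\overline{B_{\alpha\beta}}=B_{-\alpha,-\beta}$, $W=W^*$, $\Delta=-\Delta^*$, and $R,\Lambda$ are real.
(b) If all $\tau_\alpha\neq0$ and $B_{\alpha\alpha}$ is any logarithm of $\tau_\alpha$, then Eq.~(\ref{psi}) solves Eq.~(\ref{nls}) wherever $\Theta(u)\ne0$.
(c) If also $\tau_{-\alpha}=\tau_\alpha$, then $W$, $\Delta$ and the off-diagonal $B_{\alpha\beta}$ are unchanged when all indices change sign.

It remains to choose $\tau$ so that all modes return together, and to find what the beam does in between.

{\it Analytical results and discussion.}---We prescribe a positive integer $M_j=M_{-j}$ for each $j\in J$. It is the number of appearances of mode $j$ per half Talbot length.
For real $r$ let
\[
 S_r=\{j\in J:\ rM_j\in\mathbb Z\},
\]
and let $\mathcal R$ be the discrete set of those $r$ for which $S_r$ is not empty.
The {\it strip} of $r\in\mathcal R$ consists of the planes $z=rz_T/2+s$ for which no point of $\mathcal R$ is closer to $2z/z_T$ than $r$.
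The strips cover all values of $z$.
With the sawtooth function $\saw{t}=t-\lfloor t\rfloor-1/2$, we define for $j\in S_r$
\begin{equation}\label{delta}
 \delta^r_{\pm j}=2\sum_{l\in J\setminus S_r}\saw{rM_l}\,
 \ln\left|\frac{\sin(\theta_j+\theta_l)}{\sin(\theta_j-\theta_l)}\right| .
\end{equation}

{\it Theorem 1.} There are $z_0,C,\gamma>0$, depending only on $D,J,M,c$, such that for every $z_T\ge z_0$ Eq.~(\ref{nls}) has a smooth $D$-periodic solution with
\begin{equation}\label{exact}
 \psi(x+D/2,z+z_T/2)=e^{i\chi}\psi(x,z),
\end{equation}
which satisfies, in the strip of every $r\in\mathcal R$,
\begin{multline}\label{image}
 \big|\psi(x+rD/2,\,rz_T/2+s)\\
 -e^{i\chi_r}\Psi_{S_r}(x,s;c+\delta^r)\big|\le Ce^{-\gamma z_T}.
\end{multline}
Here $\chi$ and $\chi_r$ are real constants.

To prove this, we put $Z=z_T/2$ and allow $C$ and $\gamma$ to change from line to line. We impose the resonance condition
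\begin{equation}\label{res}
 ZW+ikD/2+BM=0 .
\end{equation}
Its component $\alpha$ reads $B_{\alpha\alpha}=L_\alpha(\tau)$, where
\begin{equation}\label{L}
 L_\alpha=-\frac1{M_\alpha}\Big(ZW_\alpha+i\pi\alpha+\sum_{\beta\ne\alpha}B_{\alpha\beta}M_\beta\Big).
\end{equation}
Thus we need a fixed point of the map $\tau_\alpha\mapsto e^{L_\alpha(\tau)}$.
On a small polydisk independent of $Z$ we have $\re W_\alpha\ge\sigma_\alpha/2$, so the map is bounded there by $Ce^{-\gamma Z}$.
By Cauchy's estimate, so are its derivatives on the polydisk of half the radius.
For large $Z$ it is therefore a contraction of the smaller polydisk.
By part (a) of the Lemma it preserves the closed set $\tau=\tau^*$.
The fixed point lies in this set and obeys $0<|\tau_\alpha|\le Ce^{-\gamma Z}$.
We take $B_{\alpha\alpha}=L_\alpha(\tau)$ and define $\psi$ by Eq.~(\ref{psi}).

Equation (\ref{res}) gives $u(x+rD/2,rZ+s)=u-rBM$, where now $u=u(x,s)$.
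Completing the square in Eq.~(\ref{Theta}), we obtain
\begin{equation}\label{shift}
 \psi(x+rD/2,rZ+s)=\sqrt R\,e^{ir\chi+i\Lambda s}\frac{\Theta_r(u+\Delta)}{\Theta_r(u)} .
\end{equation}
Here $\Theta_r$ is the sum (\ref{Theta}) taken over $m_\alpha\in\mathbb Z+\frac12-rM_\alpha$.
The constant $\chi=\Lambda Z-iM\cdot\Delta$ is real because $\Delta=-\Delta^*$.
Since $\Theta_1=\Theta$, Eq.~(\ref{exact}) follows.

Next we isolate the dominant terms of $\Theta_r$, following an idea of Refs.~\cite{tracy,gs2}.
We call a term {\it principal} if $m_\alpha=\pm1/2$ for $|\alpha|\in S_r$ and $m_\alpha=-\saw{rM_\alpha}$ for all other $\alpha$.
Let $y=m-sM/Z$. By Eq.~(\ref{res}), the modulus of any term of $\Theta_r(u)$ is a common factor times
\[
 \exp\big[\tfrac12\,y\cdot(\re B)y+y\cdot\re c\big].
\]
For $\Theta_r(u+\Delta)$ the common factor is the same, and $c$ is replaced by $c+\Delta$.

Let $h\le1$ be the smallest gap in $\mathcal R$, and let $s$ lie in the strip of $r$.
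If $|\alpha|\in S_r$, then $|s|M_\alpha/Z\le1/2$, because $r\pm1/M_\alpha\in\mathcal R$.
Otherwise $(r+s/Z)M_\alpha$ lies between the same two integers as $rM_\alpha$, at a distance of at least $h/2$ from both.
In either case $y_\alpha^2$ is minimized by a principal value of $m_\alpha$, and at any nonprincipal value it exceeds the minimum by at least $h/2$.
Let $y^0$ belong to a principal term that minimizes every $y_\alpha^2$.
We have $\re B_{\alpha\alpha}\le-\gamma Z$, while the off-diagonal entries are bounded.
Relative to the term $y^0$, the nonprincipal terms therefore add up to at most
\begin{equation}\label{tail}
 \sum_{|y|^2\ge|y^0|^2+h/2}e^{-\gamma Z(|y|^2-|y^0|^2)+C(1+|y|^2)},
\end{equation}
which is exponentially small in $Z$, uniformly in $x$, $s$ and $r$.

In the principal terms, let $m'$ be the fixed part of $m$, outside $S_r$.
The diagonal of $B$ and the terms involving only $m'$ give a common factor.
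It is the same in the numerator and the denominator of Eq.~(\ref{shift}) except for $e^{m'\cdot\Delta}$, which is a constant phase because $m'_{-\alpha}=m'_\alpha$.
What remains is the sum (\ref{f}) for $S_r$, with $B_{\alpha\beta}$ in place of $A_{\alpha\beta}$ and with $u_\alpha$ shifted by $\sum_\beta B_{\alpha\beta}m'_\beta$.
At $\tau=0$ this shift equals $\delta^r_\alpha$, since
\[
 A_{\pm j,l}+A_{\pm j,-l}=2\ln|\sin(\theta_j-\theta_l)/\sin(\theta_j+\theta_l)| .
\]
As $|s|\le Z$, replacing the functions of the Lemma by their values at $\tau=0$ changes each term, and the prefactor $\sqrt Re^{i\Lambda s}$, by a factor $1+O(Ze^{-\gamma Z})$.
Finally, $f_{S_r}$ is at least a fixed fraction of the sum of the moduli of its terms (Appendix B), and the shift by $\Delta^0$ does not alter these moduli.
Hence the errors in both the numerator and the denominator are exponentially small relative to the denominator.
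This shows that $\Theta(u)$ never vanishes, so $\psi$ is a smooth solution, and it proves Eq.~(\ref{image}). $\square$

The choice $M_j=1$ gives $\mathcal R=\mathbb Z$.
Thus, for any $q$, every breather (\ref{Psi}) is exponentially close to the primary image of an exactly periodic carpet that has only primary and secondary images.
A different choice produces the fractional TE.

{\it Theorem 2.} Take $J=\{1,\dots,N\}$, $M_j=j$ and $c_\alpha=i\pi\alpha$.
Then $\mathcal R$ is the set of reduced fractions $r=p/n$ with $1\le n\le N$, and in the strip of $p/n$
\begin{multline}\label{frac}
 \big|\psi(x+pD/2,\,pz_T/2n+s)\\
 -e^{i\chi_r}\Phi_{D/n}(x,s;\delta)\big|\le Ce^{-\gamma z_T},
\end{multline}
where $\delta_l=\delta^r_{nl}$.
The input $\psi(x,0)$ is real, and the intensity at $z_T/4$ has the period $D/2$ exactly.

Indeed, $jp/n$ is an integer only for $j=nl$, and these are precisely the unstable modes $l=1,2,\dots$ of the period $D/n$.
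Replacing the transverse shift $rD/2$ in Eq.~(\ref{image}) by $pD/2$ changes $c_{nl}$ into $i\pi l(n+pn-p)$.
The last factor is odd, because $p$ and $n$ are not both even.
Hence $c_{nl}$ becomes $i\pi l$ modulo $2\pi i$, which gives Eq.~(\ref{frac}).

For the last statement, note that $i\pi\alpha/M_\alpha=\pm i\pi$ in Eq.~(\ref{L}).
By part (c) of the Lemma, the contraction preserves the additional condition $\tau_{-\alpha}=\tau_\alpha$, so the fixed point satisfies it.
Then $\Theta$ is invariant under $u_\alpha\to-u_{-\alpha}$ [see Eq.~(\ref{series})].
This map sends $u(x,z)$ to $u(x,-z)$ and $\Delta$ to $-\Delta=\Delta^*$, so $\psi(x,-z)=\overline{\psi(x,z)}$.
Together with Eq.~(\ref{exact}), this gives $|\psi(x+D/2,z_T/4)|=|\psi(x,z_T/4)|$. $\square$

Equation (\ref{frac}) has the geometry of the linear fractional TE, with $n$ copies per period centered at $x=pD/2$ modulo $D/n$.
Some error term is unavoidable: by uniqueness for Eq.~(\ref{nls}), a field with the exact period $D/n$ in one plane would have it in all planes.
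Unlike in the linear case, the copies do not have the shape of the input. They are the breathers that belong to the period $D/n$.
The modes that are hidden in a given strip displace the visible ones along $z$ by $-\delta^r_j/\sigma_j$, an amount independent of $z_T$.

For $n=1$ and $n=2$ the displacements (\ref{delta}) vanish.
The image at $z_T/4$ is thus the primary image of the carpet with half the period.
For $n>N/2$ only one mode is visible, and the image is an ordinary AB.
In all these cases Eq.~(\ref{peak}) shows that the image reaches the amplitude
\begin{equation}\label{amp}
 1+2\sum_{1\le l\le N/n}\sqrt{1-(nl\pi/D)^2},
\end{equation}
up to an exponentially small error.
For example, $q=0.455$ gives $D=10\pi/3$ and $N=3$.
The primary image has the amplitude $5.38$, the doubled image at $z_T/4$ has $2.60$, and the tripled images near $z_T/6$ and $z_T/3$ have $1.87$.

The contrast does not depend on the displacements, so it is known for all orders.
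Let $Q_{p/n}$ be the integral of $\langle(|\psi|^2-1)^2\rangle$ over the strip of $p/n$.
The strip contains $|s|\le hZ/2$, and $|\Psi_S|^2-1$ decays exponentially in $|s|$.
Equations (\ref{contrast}) and (\ref{frac}) then give
\[
 Q_{p/n}=4\sum_{1\le l\le N/n}\sigma_{nl}+O(e^{-\gamma z_T}).
\]
The sum samples the function $8t\sqrt{1-t^2}$ on $[0,1]$ with the step $n\pi/D$.
This function has the integral $8/3$ and a single maximum, equal to $4$. Therefore
\begin{equation}\label{law}
 \Big|Q_{p/n}-\frac{8D}{3\pi n}\Big|\le4+Ce^{-\gamma z_T}.
\end{equation}
Letting $z_T\to\infty$ and then $D\to\infty$, we find $Q_{p/n}/Q_0\to1/n$.
The mean square intensity of the linear fractional images obeys the same law.

The range $n\le N$ cannot be enlarged, since the unit background supports no breather with a period $d\le\pi$ (Appendix C).
Hence $n$-fold breather images on this background are possible if and only if
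\begin{equation}\label{threshold}
 q>\tfrac12\big(1-n^{-2}\big).
\end{equation}
In particular there are none at $q=1/4$, the case displayed in Ref.~\cite{zhang14}.
The first threshold is $q=3/8$, where the second mode becomes unstable and above which the self-imaging in that work deteriorated.

These carpets require a finely tuned input.
By Eq.~(\ref{L}), $|\tau_j|$ is of the order of $\exp(-\sigma_jz_T/2M_j)$, so the whole pattern is encoded in an exponentially small correction to the breather profile.
We do not claim stability against noise or loss, and we have not estimated $z_0$.

{\it Conclusion.}---We have constructed exactly self-imaging solutions of the focusing NLSE with any number of unstable modes and arbitrary integer ratios of their recurrence rates.
The ratios $1:2:\dots:N$ give a fractional NL TE, whose images are breathers arranged as in the linear Talbot carpet.
Their profiles, contrast and range of existence are given by Eqs.~(\ref{frac}), (\ref{law}) and (\ref{threshold}).
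The absence of fractional images is therefore a property of short periods or of particular inputs, and not of the NL TE in general.

{\it Appendix A: Proof of the Lemma.}---We use two known degenerations of Fay's identity, Theorem 2.1 of Ref.~\cite{kalla} and the classical one recalled in Sec.~2.2 there.
Take a compact hyperelliptic surface with a canonical basis of cycles $\mathsf a_\alpha,\mathsf b_\alpha$.
Normalize the holomorphic differentials by $\oint_{\mathsf a_\alpha}\omega_\beta=2\pi i\delta_{\alpha\beta}$, and let $B_{\alpha\beta}=\oint_{\mathsf b_\alpha}\omega_\beta$.
Let $P\ne P'$ be exchanged by the hyperelliptic involution.
Put $\Delta=\int_P^{P'}\omega$ along a path avoiding the cycles, and write $\omega=(V+U\kappa+\dots)d\kappa$ in a local parameter $\kappa$ at $P$.
Then there are constants $K_1,K_2,K_3,R$ such that, for all complex $u$,
\begin{align}
 (\Hd_U+\Hd_V^2+K_1\Hd_V+K_2)\,\Theta_+\cdot\Theta&=0,\label{fay1}\\
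 (\tfrac12\Hd_V^2+K_3)\,\Theta\cdot\Theta&=R\,\Theta_+\Theta_- .\label{fay2}
\end{align}
Here $\Theta_\pm=\Theta(u\pm\Delta)$, and $\Hd_V^nG\cdot F$ is the $n$th derivative of $G(u+\epsilon V)F(u-\epsilon V)$ at $\epsilon=0$.
In Eq.~(\ref{fay2}) we used that $\omega$ is odd under the involution.
Reference \cite{kalla} sums over integers, which differs from Eq.~(\ref{Theta}) by a translation of $u$ and the exponential of a linear function. Neither affects the identities.
For the same reason, $\Delta$ and the symmetric matrix $B$ may be changed by multiples of $2\pi i$.

We apply this to the curve
\[
 Y^2=(\nu^2-1)\prod_\alpha Y_\alpha^2,\qquad Y_\alpha^2=(\nu-a_\alpha)^2-4t_\alpha,
\]
with $(a_\alpha,t_\alpha)$ near $(\cos\theta_\alpha,0)$, and follow the standard analysis of a degenerating surface \cite{fay}.
The curve has genus $2|J|$ when all $t_\alpha\ne0$.
Remove small, equal, fixed disks around the distinct points $\nu=\cos\theta_\alpha$, and outside them take $Y_\alpha$ close to $\nu-a_\alpha$.
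The substitution
\[
 \nu=\tfrac12(\zeta+\zeta^{-1}),\qquad Y=\tfrac12(\zeta-\zeta^{-1})\prod_\alpha Y_\alpha
\]
identifies the remaining part of the curve with a fixed domain $\Omega$, the $\zeta$ sphere with holes around $e^{\pm i\theta_\alpha}$.
An annulus joins each pair of holes.
Let $\mathsf a_\alpha$ encircle $e^{i\theta_\alpha}$ counterclockwise.
Let $\mathsf b_\alpha$ run in $\Omega$ from the hole at $e^{-i\theta_\alpha}$ to the hole at $e^{i\theta_\alpha}$, with both ends over the same $\nu$, and close through the annulus. We choose these paths disjoint.
The points $P,P'$ are $\zeta=0,\infty$, and $\kappa=1/(2\nu)=\zeta+O(\zeta^3)$.

The differentials $\nu^jd\nu/Y$, $0\le j<2|J|$, depend holomorphically on $(a,t)$ in $\Omega$.
At $t=0$ their normalized combinations are
\begin{equation}\label{om}
 \omega_\alpha=\Big(\frac1{\zeta-p_\alpha}-\frac1{\zeta-p_\alpha^{-1}}\Big)d\zeta ,
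\end{equation}
where $p_\alpha+p_\alpha^{-1}=2a_\alpha$ and $p_\alpha$ is near $e^{i\theta_\alpha}$.
The normalization is thus holomorphic near $t=0$, and so are $V$, $U$ and $\Delta$.
At $t=0$ we have $V_\alpha=p_\alpha-p_\alpha^{-1}$, $U_\alpha=p_\alpha^2-p_\alpha^{-2}$ and $e^{\Delta_\alpha}=p_\alpha^{-2}$.

On the annulus $\alpha$ put $\nu=a_\alpha+w+w'$ and $Y_\alpha=w-w'$, with $ww'=t_\alpha$.
Then $\omega_\beta=H(w+w')\,dw/w$, where $H$ is holomorphic in its argument and in $(a,t)$.
Expand $H$ in powers of $w$ and $w'$. By the normalization, the terms with equal powers add up to $\delta_{\alpha\beta}$.
Termwise integration from the rim $w=w_0$ to the rim $w'=w_0$ gives $\delta_{\alpha\beta}\ln(t_\alpha/w_0^2)$ plus a holomorphic function of $(a,t)$.
Hence $\tau_\alpha$ is $t_\alpha$ times a nonvanishing holomorphic function.
In particular $\re B_{\alpha\alpha}<0$, so the cycles are canonically oriented.
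For $\alpha\ne\beta$, $B_{\alpha\beta}$ is holomorphic, and at $t=0$ it is the integral of $\omega_\beta$ in Eq.~(\ref{om}) from $p_\alpha^{-1}$ to $p_\alpha$.
At $p_\alpha=e^{i\theta_\alpha}$ we obtain $V=ik$, $U=2i\sigma$ and, after removing multiples of $2\pi i$, $\Delta=\Delta^0$ and $B_{\alpha\beta}=A_{\alpha\beta}$.

At this point the Jacobian of $(a,t)\mapsto(V,\tau)$ is triangular.
Its diagonal entries are $\partial V_\alpha/\partial a_\alpha=-2i\cot\theta_\alpha\ne0$ and $\partial\tau_\alpha/\partial t_\alpha\neq0$.
We may therefore fix $V=ik$ and regard all data as holomorphic functions of $\tau$.

Dropping the constant factor $\exp(\sum_\alpha B_{\alpha\alpha}/8)$, we have
\begin{equation}\label{series}
 \Theta=\sum_m e^{\sum_{\alpha<\beta}B_{\alpha\beta}m_\alpha m_\beta+m\cdot u}\prod_\alpha\tau_\alpha^{(m_\alpha^2-1/4)/2}.
\end{equation}
The powers of $\tau_\alpha$ are nonnegative integers. Thus $\Theta$ is holomorphic near $\tau=0$, where it equals $f_J$.
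If we add a real number $\xi$ to $u_{\pm j}$ and let $\xi\to\pm\infty$, then $f_S$, divided by an exponential, tends to $f_{S\setminus\{j\}}$ with a real shift of $c$.
Removing modes in this way reduces $f_J$ to the ordinary AB.
The modulus of that solution is periodic and not constant in $x$.
Hence $\Hd_V\Theta_+\cdot\Theta$ and $\Theta_+\Theta$ are linearly independent at $\tau=0$, and so are $\Theta^2$ and $\Theta_+\Theta_-$.
Evaluating each of Eqs.~(\ref{fay1}) and (\ref{fay2}) at two suitable points $u$, we see by Cramer's rule that the constants are unique and extend holomorphically to a neighborhood of $\tau=0$.
The identities extend by continuity.
The numerator $g$ and the denominator $f$ of the fraction in Eq.~(\ref{AB}) satisfy
\begin{equation}\label{bil}
 (2i\Hd_z+\Hd_x^2)\,g\cdot f=0,\quad(\tfrac12\Hd_x^2+1)f\cdot f=|g|^2 .
\end{equation}
So $K_1=K_2=0$ and $K_3=R=1$ at $\tau=0$. We define
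\[
 W=-\tfrac i2(U+K_1V),\qquad \Lambda=K_3-\tfrac12K_2 .
\]

The map $\zeta\to-\bar\zeta$ carries the curve $(a,t)$ to the curve $(-a^*,t^*)$.
It sends $\kappa$ to $-\bar\kappa$, $\mathsf a_\alpha$ to $\mathsf a_{-\alpha}$, and $\mathsf b_\alpha$ to $-\mathsf b_{-\alpha}$ modulo $\mathsf a$ cycles.
The pullback of $\omega_{-\alpha}$ is therefore $-\overline{\omega_\alpha}$.
The new curve has the data $V^*$, $-U^*$, $\tau^*$ and, modulo $2\pi i$, $-\Delta^*$ and $\overline{B_{-\alpha,-\beta}}$.
For $\Delta$ and the off-diagonal entries, the multiples of $2\pi i$ vanish by continuity.
If $\tau=\tau^*$, the two curves have the same $(V,\tau)$ and so coincide.
Then $U^*=-U$, $\Delta^*=-\Delta$, $\overline{B_{\alpha\beta}}=B_{-\alpha,-\beta}$, and $\overline{\Theta(u)}=\Theta(u^*)$ in Eq.~(\ref{series}).
Since $\Theta$ is even, we can compare the complex conjugates of Eqs.~(\ref{fay1}) and (\ref{fay2}) with their images under $u\to-u$.
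Uniqueness of the constants shows that $K_1$ is imaginary and that $K_2,K_3,R$ are real. This proves (a).

For $u=u^*$, $\Theta$ is now real and $\Theta_-=\overline{\Theta_+}$.
Equation (\ref{fay2}) becomes $|\psi|^2=K_3+\partial_x^2\ln|\Theta|$, and Eq.~(\ref{fay1}) becomes
\[
 i\psi_z+\tfrac12\psi_{xx}+(K_3+\partial_x^2\ln|\Theta|)\psi=0 .
\]
This proves (b).
For (c) we argue in the same way with $\zeta\to-\zeta$, which sends $\mathsf a_\alpha,\mathsf b_\alpha,\kappa$ to $\mathsf a_{-\alpha},\mathsf b_{-\alpha},-\kappa$.
Reversing all indices then preserves $U$, $\Delta$, the off-diagonal $B_{\alpha\beta}$ and $\Theta$, and changes the sign of $V$.
Uniqueness gives $K_1=0$, so $W$ is preserved as well. $\square$

{\it Appendix B: Properties of the breathers.}---Setting $\tau=0$ and removing modes as above shows that Eq.~(\ref{bil}) holds for every $f=f_S(u)$ and $g=f_S(u+\Delta^0)$.
For $u=u^*$, $f$ is a real trigonometric polynomial in $x$.
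It is not identically zero, because its highest harmonic comes from the single term $m_{\pm j}=\pm1/2$.
Equation (\ref{bil}) gives
\begin{equation}\label{rho}
 \rho\equiv|\Psi_S|^2=1+\partial_x^2\ln|f| .
\end{equation}
At a real zero of $f$ the right side would tend to $-\infty$, so there is no such zero.

The ratio $f_S/\prod_{j\in S}\cosh(\re u_j)$ extends continuously to the compact connected set on which $\re u_j\in[-\infty,\infty]$ and $\mathrm{Im}\,u_j$ is taken modulo $2\pi$.
Its boundary values are positive multiples of values of $f_{S'}$ with $S'\subset S$, where $f_\emptyset=1$.
The ratio thus has no zeros and has a positive minimum.
Every term of $f_S$ is bounded by $C\prod_j\cosh(\re u_j)$, which gives the lower bound used in Theorem 1.

Suppose that in some plane the intensity of $\Phi_D$ has the period $d$.
By Eq.~(\ref{rho}), $\ln f(x+d)-\ln f(x)$ is linear. It is also periodic with zero mean, so it vanishes.
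The second highest harmonic of $f$ comes from two terms of equal sign, those with $m_1=m_{-1}$, and so is nonzero.
The two highest harmonics differ by $2\pi/D$. Hence $d$ is a multiple of $D$.

To prove Eq.~(\ref{contrast}) we use the conservation laws $\rho_z+I_x=0$ and $I_z+T_x=0$, where
\[
 I=\mathrm{Im}(\overline\Psi\Psi_x),\qquad T=|\Psi_x|^2-\tfrac12\rho^2-\tfrac14\rho_{xx}.
\]
All these quantities are rational in $e^{2\pi ix/D}$.
When this variable tends to infinity, the highest harmonic dominates. Its coefficient is independent of $z$ and is unchanged by $u\to u\pm\Delta^0$.
In this limit $I\to0$, $T\to-1/2$, and the $z$ derivatives of $\ln f$ vanish.
This fixes the constants of integration, and Eq.~(\ref{rho}) yields $I=-\partial_x\partial_z\ln f$ and $T=\partial_z^2\ln f-1/2$.
Power and energy take their background values, $\langle\rho\rangle=1$ and $\langle|\Psi_x|^2-\rho^2\rangle=-1$. Therefore
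\[
 \langle(\rho-1)^2\rangle=2\langle T\rangle+1=2\partial_z^2\langle\ln f\rangle .
\]
Since $\partial_z\ln f\to\pm\sum_{j\in S}\sigma_j$ as $z\to\pm\infty$, Eq.~(\ref{contrast}) follows.

Finally, we check that the phases $c_\alpha=i\pi\alpha$ give Eq.~(\ref{peak}).
Put $\vartheta_\alpha=2m_\alpha\theta_\alpha$ and $\epsilon_\alpha=\mathrm{sgn}\,\vartheta_\alpha$.
Up to a constant, the weight of a term in Eq.~(\ref{f}) is the product of $|\sin[(\vartheta_\beta-\vartheta_\alpha)/2]|$ over all pairs.
Order the indices by increasing $|\theta_\alpha|$, that is, as $1,\dots,N,-N,\dots,-1$.
When $\beta$ follows $\alpha$, the sine has the sign $\epsilon_\beta$.
Also, $e^{m\cdot c}$ is proportional to $\prod_\alpha\epsilon_\alpha^{|\alpha|}$.
By Vandermonde's formula, each term of $f$ at $x=z=0$ is then a fixed constant times
\[
 \epsilon_1\cdots\epsilon_N\det[e^{i\mu\vartheta_\alpha}],\quad \mu=-N+\tfrac12,\dots,N-\tfrac12 .
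\]
Summing over the signs gives the determinant with the rows $\sin\mu\theta_j$ and $\cos\mu\theta_{-j}$.
In $g$, the extra factor $e^{m\cdot\Delta^0}=(-1)^N\prod_\alpha e^{-i\vartheta_\alpha}$ lowers every $\mu$ by one.
Thus $f$ and $\pm g$ are the same multiple of the two extreme minors of a $2N\times(2N+1)$ matrix, which has full rank because $f\ne0$.
Its kernel is spanned by the coefficients $E_\mu$ of
\begin{multline*}
 \sum_\mu E_\mu e^{i\mu\vartheta}=\cos\frac\vartheta2\prod_j(\cos\vartheta+\cos\theta_j)\\
 -i\sin\frac\vartheta2\prod_j(\cos\vartheta-\cos\theta_j).
\end{multline*}
Indeed, the odd part of this function vanishes at $\theta_j$, the even part vanishes at $\theta_{-j}$, and $E_{N+1/2}=0$.
Cramer's rule gives $|g/f|=|E_{N-1/2}/E_{-N-1/2}|=1+2\sum_j\cos\theta_j$.

{\it Appendix C: Short periods.}---We use the standard energy argument, including the borderline case.
Let $\Psi$ be a smooth solution with period $d\le\pi$ whose $H^1$ distance from the constants of unit modulus tends to zero as $z\to-\infty$. We show that it is a plane wave.
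Put $\eta=|\Psi|^2-1$, which is small in $H^1$ for large negative $z$.
Conservation of power and energy gives $\langle\eta\rangle=0$ and $\langle|\Psi_x|^2\rangle=\langle\eta^2\rangle$. Hence
\[
 \mathcal E\equiv\Big\langle\frac{\eta_x^2}{4(1+\eta)}-\eta^2\Big\rangle\le0 .
\]
For $d<\pi$, Wirtinger's inequality makes $\mathcal E$ positive for small $\eta\ne0$.
For $d=\pi$, translate $x$ so that $\eta=a\cos2x+b\cos4x+v$, with $v$ orthogonal to $1$, $\cos2x$, $\sin2x$ and $\cos4x$. Expansion gives
\[
 \mathcal E\ge\tfrac32b^2-\tfrac34a^2b+\tfrac18a^4+\tfrac3{16}\langle v_x^2\rangle
 -o\big(a^4+b^2+\langle v_x^2\rangle\big).
\]
The quadratic form in $(a^2,b)$ is positive definite, so again $\mathcal E>0$ for small $\eta\neq0$.
In both cases $\eta=0$, and hence $\Psi_x=0$, in some plane. By uniqueness, $\Psi$ is a plane wave.

\end{document}
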